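\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmU}{Theorem \ref{thm:main}}
\newtheorem*{thmM}{Theorem \ref{thm:melchior}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Sylvester--Gallai theorem and uniformisation for tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is thick if each of its lines has at least three points. We classify the compact tropical manifolds of dimension $d\ge 2$ whose vertices are modelled on thick matroids. Such a manifold is either a compactified Bergman fan or a quotient of a Euclidean building of type $\tilde A_d$. For $d\geq 3$, the building is the Bruhat--Tits building of $\mathrm{PGL}_{d+1}$ over a local division algebra. The proof weighs the two-dimensional cells by a Chern--Schwartz--MacPherson cycle. The same count gives an inequality of Melchior type for the Chern numbers of every closed tropical manifold.
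\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern--Schwartz--MacPherson (CSM) cycles of matroids \cite{LRS1} glue to cycles on any tropical manifold \cite{LRS2}. These cycles play the role of Chern classes: they satisfy adjunction and, on compact surfaces with a Delzant face structure, Noether's formula.

In complex geometry, Chern classes also detect uniformisation. By Yau's theorem \cite{Yau}, an equality between two Chern numbers characterises ball quotients among canonically polarised manifolds. The non-archimedean counterparts of ball quotients are the varieties uniformised by Drinfeld's half-space \cite{Mustafin,Kurihara}, whose skeleta are quotients of Euclidean buildings. This raises the question of which tropical manifolds are uniformised by buildings.

Two earlier results bear on this question. Mannino \cite{Mannino}, extending work on line arrangements \cite{EFU}, proved that connected matroids of rank three satisfy $c_1^2\le 3c_2$, with equality exactly for finite projective planes. Hirai \cite{Hirai} showed that the tropical linear spaces of modular valuated matroids are Euclidean buildings of type $\tilde A$. In both cases buildings are tied to modular matroids.

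In this paper we show that, in every dimension, a much weaker local condition forces uniformisation. A matroid is called \emph{thick} if it has no \emph{ordinary line}, that is, no line with exactly two points. A \emph{vertex} of a tropical manifold is a point off the boundary whose local fan has trivial lineality space.

\begin{thmU}[Uniformisation]
Let $X$ be a connected compact tropical manifold of dimension $d\ge2$ with at least one vertex. Suppose that every vertex has a chart to the Bergman fan of a thick matroid. Then exactly one of the following holds.
\begin{enumerate}
\item $X\setminus\partial X$ is isomorphic to the Bergman fan of a thick matroid.
\item $X\cong\Gamma\backslash\B$, where $\B$ is a locally finite thick Euclidean building of type $\tilde A_d$ with its standard tropical structure, and $\Gamma$ is a group of type-rotating automorphisms acting freely and cocompactly.
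\end{enumerate}
\end{thmU}

Every quotient as in (2) satisfies the hypothesis; see Section~\ref{sec:buildings}. We make no assumption of projectivity or realisability, and we do not assume a face structure.

Thick matroids are abundant. They include the affine geometries over $\mathbb F_q$ for $q\ge3$, all Steiner triple systems, the Hesse and Fermat configurations, and many matroids that are not representable over any field. The theorem says that, among all of these, only projective geometries can be glued together into a compact manifold. It can be read as a Sylvester--Gallai theorem: a compact tropical manifold with at least two vertices has an ordinary line at some vertex, unless it is a quotient of a building. For $d\ge3$, the theorems of Tits and Margulis then give an algebraic description of $\B$ and, in characteristic zero, the arithmeticity of $\pi_1(X)$; see Corollary~\ref{cor:arith}.

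In Section~\ref{sec:chern} we relate ordinary lines to Chern numbers. For a compact tropical manifold without boundary, put $c_k=\csm_{d-k}(X)$ and
\[
\Delta(X)=(-1)^d\deg\Big(\tbinom{d+1}{2}c_d-c_1c_{d-1}\Big).
\]
The same combination of Chern numbers vanishes on complex ball quotients, and for surfaces it is $3c_2-c_1^2$. Let $\ord(X)$ be the weighted number of ordinary corners of $X$; see Definition~\ref{def:ord}.

\begin{thmM}[Melchior inequality]
Let $X$ be a compact tropical manifold of dimension $d\ge 2$ without boundary. Then
\[
\Delta(X)\le 2\ord(X),
\]
with equality if and only if every two-dimensional cell that has a corner is a triangle.
\end{thmM}

Melchior's inequality for real line arrangements \cite{Melchior} likewise bounds the number of ordinary intersection points from below, with equality when all regions are triangles.

Our starting point is the method used in \cite[Section 6]{LRS2} to prove Noether's formula, which compares the balancing condition along each edge with the toric Noether formula on each polygon. We apply it in arbitrary dimension to the cycle $\csm_2(X)$. The main new step concerns edges along which the lattices of flats at the two ends are matched in the wrong order. Each such edge makes a strictly positive contribution to a sum which convexity forces to be at most zero.

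We do not prove the inequality $\Delta(X)\ge0$ for $d\ge3$. It would be a tropical analogue of Yau's inequality, and we state it as Conjecture~\ref{conj}. Inequalities of Miyaoka--Yau type for other classes attached to arrangements and matroids appear in \cite{dBP,ChengLin}.

\section{Preliminaries}

\subsection{Bergman fans}
Let $M$ be a loopless matroid of rank $r=d+1$ on a set $E$. Its \textbf{points}, \textbf{lines} and \textbf{hyperplanes} are its flats of rank $1$, $2$ and $d$. For $S\subseteq E$, let $e_S$ be the class of the indicator vector of $S$ in $\R^E/\R(1,\dots,1)$. For every chain $F_1\subsetneq\dots\subsetneq F_k$ of proper nonempty flats, the vectors $e_{F_i}$ span a unimodular cone, called a \textbf{fine cone}. The Bergman fan $\Sigma_M$ is the union of these cones. The opposite sign convention of \cite{LRS2} makes no difference here.

We use the following standard facts \cite{AK,FS,FR}. At a relative interior point of a fine cone, the local fan is the Bergman fan of the direct sum of the minors $M|F_{i+1}/F_i$. The dimension of its lineality space is one less than the number of connected components of this sum. The points where this dimension equals $k$ form a disjoint union of relative interiors of $k$-dimensional convex cones, called \textbf{coarse cones}. They are normal cones of faces of the base polytope and are unions of fine cones. They are pointed when $M$ is connected.

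\begin{lemma}\label{lem:corner}
Let $M$ be connected. A two-dimensional coarse cone is either a fine cone, or the union of two fine cones with primitive generators $u,\,u+u'$ and $u+u',\,u'$. In both cases it is unimodular.
\end{lemma}

\begin{proof}
The matroid attached to the cone has three components $E_1,E_2,E_3$, and the cone lies in the plane spanned by the $e_{E_i}$. The vectors $\pm e_{E_i}$ cut this plane into six sectors, and every two-dimensional fine cone in the plane is one of them. A pointed convex union of sectors consists of at most two.
\end{proof}

Coarse cones of the second kind are called \textbf{ordinary}. For instance, each ordinary line of a connected matroid of rank three gives one.

\begin{lemma}\label{lem:thick}
Let $M$ be thick.
\begin{enumerate}
\item For flats $F\subsetneq G$, the minor $M|G/F$ is thick and connected. Hence the coarse cones of $\Sigma_M$ are its fine cones.
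\item Every proper flat contains fewer than half of the points of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take points $p,q$ of $M$ that give distinct points of $M|G/F$. The line $p\vee q$ is skew to $F$, so its points remain distinct in the minor. Thus the minor is thick. Any two of its points then lie in a circuit, so it is connected.

For (2), take a point $p$ outside the flat $F$. The lines joining $p$ to the points of $F$ are distinct. Each has a third point, which lies outside $F$.
\end{proof}

\subsection{Cells}\label{sec:cells}
We follow the definitions of \cite[Section 2]{LRS2}. From now on, $X$ is a connected compact tropical manifold of dimension $d\ge2$. The set $X_0=X\setminus\partial X$ is connected and dense. We call $X$ \textbf{closed} if $\partial X=\emptyset$.

A $k$-dimensional \textbf{stratum} is a connected component of the set of points of $X_0$ whose local fan has a $k$-dimensional lineality space. Along a stratum, $X$ is locally the product of the stratum with a fixed fan, the \textbf{transversal fan}. Near any point of $X_0$, the branches of a stratum are relative interiors of coarse cones. Attaching to each branch its boundary produces a \textbf{cell} $Y$ with a map $Y\to X_0$. A cell is a connected integer affine manifold with boundary, locally isomorphic to convex polyhedra. It need not be a polyhedron.

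Cells of dimension $0$, $1$ and $2$ are called \textbf{vertices}, \textbf{edges} and \textbf{faces}. By compactness there are finitely many vertices. For each vertex $v$ we fix a chart to $\Sigma_{M_v}$ sending $v$ to the origin, so that $M_v$ is connected. The points of a cell lying over vertices are its \textbf{corners}. An edge with a corner is either a segment, and is then called \textbf{bounded}, or a half-line. The corners cut the boundary of a face into \textbf{sides}, and a side is bounded if it lies over a bounded edge. The sides over a bounded edge correspond to the rays of its transversal fan.

We will need an auxiliary metric. By compactness, $X$ has a finite atlas whose transition maps have finitely many linear parts, and whose charts can be shrunk so that they still cover $X$. Glue the Euclidean metrics of these charts with a continuous partition of unity. This gives a continuous Riemannian metric $g$ on every cell, uniformly comparable to the Euclidean metric in each chart. Hence there are $\varepsilon,C>0$ with the following properties.
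\begin{itemize}
\item[(M1)] Every cell is complete for $g$.
\item[(M2)] In each tangent space of a cell, the $g$-ball of radius $\varepsilon$ has lattice volume at least $1/C$.
\item[(M3)] If an affine segment parametrised by $[0,1]$ has initial speed at most $\varepsilon$, then parallel transport along it changes $g$-norms by a factor of at most $C$.
\end{itemize}

\subsection{Weights and shears}
Let $\beta$ denote the beta invariant. On a loopless matroid it is nonnegative, and it is positive exactly when the matroid is connected. For proper nonempty flats $F\subsetneq G$ of $M$, put
\[
w(F,G)=w(G,F)=\beta(M|F)\,\beta(M|G/F)\,\beta(M/G).
\]
These are the weights of $(-1)^d\csm_2(M)$. They are balanced \cite{LRS1} and do not depend on the chart \cite[Section 3]{LRS2}. They therefore assign a positive integer $w(\sigma)$ to each face $\sigma$ of $X$. We also write $w(s)=w(\sigma)$ for a side $s$ of $\sigma$.

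Fix a proper nonempty flat $F$. In the following sums, $G$ runs over proper nonempty flats:
\[
D_F^-=\sum_{G\subsetneq F}w(F,G),\qquad D_F^+=\sum_{G\supsetneq F}w(F,G),
\]
\[
A_F^-=\sum_{i\in G\subsetneq F}w(F,G),\qquad A_F^+=\sum_{G\supseteq F\cup\{j\}}w(F,G).
\]
Here $i\in F$ and $j\notin F$. Balancing at the ray of $F$ says that $A_F^\pm$ do not depend on $i$ and $j$. Comparing coordinates gives
\begin{equation}\label{eq:cF}
\sum_G w(F,G)\,e_G=c_F\,e_F,\qquad c_F=D_F^++A_F^--A_F^+.
\end{equation}

Let $s$ be a bounded side of a face, running from a corner $v$ to a corner $v'$ in the primitive direction $a$. Let $u$ and $u'$ be the primitive directions of the other sides leaving $v$ and $v'$. By Lemma~\ref{lem:corner}, both $(a,u)$ and $(a,u')$ are lattice bases. After parallel transport along $s$, we therefore have
\[
u'=u-\tau(s)\,a
\]
for an integer $\tau(s)$, the \textbf{shear} of $s$. For a Delzant polygon with $n$ sides, Noether's formula for toric surfaces \cite[Section 2.5]{Fulton} gives
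\begin{equation}\label{eq:twelve}
\sum_s(\tau(s)-1)=12-4n.
\end{equation}
All three shears of a Delzant triangle equal $1$, and its sides have the same lattice length.

Now fix a bounded edge and sum over the sides lying over it. By balancing, $\sum w(s)u=c\,a$ and $\sum w(s)u'=c'(-a)$ for some integers $c$ and $c'$. Subtracting gives
\begin{equation}\label{eq:edge}
\sum_s w(s)\tau(s)=c+c'.
\end{equation}
At a vertex with a thick matroid, $c$ is the number $c_F$ of \eqref{eq:cF}.

\subsection{Buildings as tropical manifolds}\label{sec:buildings}
Let $\B$ be a locally finite thick building of type $\tilde A_d$, with vertex types in $\Z/r$. The neighbours $v_F$ of a vertex $v$ correspond to the proper nonempty flats $F$ of a finite projective geometry $M_v$, and the type of $v_F$ exceeds that of $v$ by $\rk F$.

Fix $\ell>0$. For a point $i$ of $M_v$, let $x_i^v$ be the function on the star of $v$ that is affine on simplices, equals $\ell$ at the vertices $v_F$ with $i\in F$, and vanishes at all other vertices. These functions identify the open star of $v$ with an open subset of $\Sigma_{M_v}$.

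To compute the transition maps, let $v'=v_F$ and $v=v'_{F'}$. The common neighbours of $v$ and $v'$ identify the flats below $F$ with those above $F'$, and the flats above $F$ with those below $F'$. For $i\in F$, choose a point $i'$ such that $F'\vee i'$ corresponds to $i$. For $i\notin F$, let $i'\in F'$ be the point corresponding to $F\vee i$. On the star of the edge $vv'$, let $\lambda$ be affine on simplices, equal to $\ell$ at $v_G$ for $G\supseteq F$, and zero at the other vertices. Comparing values at vertices gives
\[
x^v_i=x^{v'}_{i'}+\lambda\quad(i\in F),\qquad x^v_i=x^{v'}_{i'}+\lambda-\ell\quad(i\notin F).
\]
The term $\lambda$ disappears modulo $(1,\dots,1)$, so the transition maps are integer affine.

We call this the \textbf{standard tropical structure} on $\B$. It depends only on the scale $\ell$ and on the cyclic ordering of the types. If a type-rotating group $\Gamma$ acts freely and cocompactly, then $\Gamma\backslash\B$ is a closed tropical manifold with thick vertex matroids. We call it a \textbf{building quotient}.

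\section{The shape of cells}

Since a cell is only locally convex, some care is needed to recognise it as a polyhedron. The next lemma is a version, for integer affine structures, of Wu's compactness argument for domes in affine manifolds \cite{Wu}.

\begin{lemma}\label{lem:dome}
Let $Y$ be a cell of dimension $k\ge2$ and let $P\subset\R^k$ be a $k$-dimensional polytope. Let $f$ be a nonzero linear function, and put $P'=\{x\in P: f(x)<\max_Pf\}$. Let $\iota\colon P'\to Y$ be a local isomorphism of integer affine manifolds with boundary. If $\iota$ is Lipschitz on $\Phi\cap P'$ for each facet $\Phi$ of $P$, then $\iota$ extends to a locally injective affine map $P\to Y$.
\end{lemma}

\begin{proof}
By (M1), the restriction of $\iota$ to a nonempty set $\Phi\cap P'$ extends to the compact convex set $\Phi$. The differential of $\iota$ is parallel, so it extends as well. Hence $\iota^*g$ is bounded on $\partial P\cap P'$.

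Let $x\in P'$, and let $\mathcal E\subset\R^k$ be the ellipsoid of vectors of $\iota^*g$-norm at most $\varepsilon$ at $x$. Suppose first that the segment $[x,x+\xi]$ meets $\partial P$ for some $\xi\in\mathcal E$ with $f(\xi)\le0$. The first meeting point lies in $P'$, so (M3) bounds $\iota^*g$ at $x$.

Otherwise, every such $\xi$ has Euclidean length at most the diameter of $P$. Since $\mathcal E=-\mathcal E$, this holds for all $\xi\in\mathcal E$. By (M2), the volume of $\mathcal E$ is bounded below. So $\mathcal E$ contains a Euclidean ball about $0$ of a fixed radius, which again bounds $\iota^*g$ at $x$.

Thus $\iota$ is Lipschitz on $P'$, and it extends to $P$ by (M1). In a chart around the image of any point, the extension is given by an invertible affine map.
\end{proof}

We use three observations about a locally injective integer affine map $\iota\colon P\to Y$ from a closed convex polyhedron of the same dimension.
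\begin{itemize}
\item[(O1)] If a relative interior point of a facet maps to $\partial Y$, then the whole facet does. Indeed, by local convexity, such points form an open and closed subset of the relative interior.
\item[(O2)] If all facets map to $\partial Y$, then $\iota$ is a local isomorphism. Indeed, a full-dimensional convex cone contained in another, with its boundary in the boundary of the other, is equal to it.
\item[(O3)] If $\iota$ is a local isomorphism and $P$ has a vertex, then $\iota$ is an isomorphism. Indeed, affine segments in $Y$ lift to $P$, so $\iota$ is the universal covering. Its deck transformations are affine and fix the barycentre of the vertices of $P$, so they are trivial.
\end{itemize}

\begin{prop}\label{prop:polygon}
A face with a bounded side of positive shear is a compact convex Delzant polygon.
\end{prop}

\begin{proof}
Let $Y$ be the face and $\tau\ge1$ the shear. Choose coordinates in which the side is $[0,\ell]\times\{0\}$ and the adjacent sides have directions $(0,1)$ and $(-\tau,1)$. Consider the numbers $t>0$ for which these coordinates extend to a local isomorphism $\iota\colon P_t\to Y$, where
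\[
P_t=\{(x,y):0\le y<t,\ \lambda(y)\le x\le\rho(y)\}
\]
for some piecewise affine functions $\lambda<\rho$, with $\lambda$ convex and $\rho$ concave. Small values of $t$ qualify. Each $P_t$ lies in the triangle $x,y\ge0$, $x+\tau y\le\ell$, so there is a largest such $t$.

The boundary of $P_t$ has finite length and runs along sides of $Y$. The lengths of these sides are bounded below, because $X$ has finitely many bounded edges. Hence the closure $P$ of $P_t$ is a polygon, and $\iota$ is Lipschitz on each of its lateral sides. By Lemma~\ref{lem:dome}, the map $\iota$ extends to $P$.

Suppose that the top of $P$ is a segment not mapped into $\partial Y$. By (O1), its relative interior maps to the interior of $Y$. By local convexity, $\partial Y$ continues strictly upwards from both endpoints. Then $\iota$ extends beyond height $t$, a contradiction. So all sides of $P$ map to $\partial Y$, and $Y\cong P$ by (O2) and (O3). The polygon is Delzant by Lemma~\ref{lem:corner}.
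\end{proof}

For $0<t\le\infty$, put $S_t=\{x\in\R^k_{\ge0}:\sum x_i\le t\}$.

\begin{prop}\label{prop:simplex}
Suppose that all vertex matroids are thick, and let $v$ be a vertex. Assume either that all edges at $v$ are unbounded, or that all faces at $v$ are triangles. Then the edges at $v$ have a common lattice length $\ell\in(0,\infty]$. For every $k$-dimensional cell with a corner over $v$, the chart at that corner extends to an isomorphism of $S_\ell$ with the cell.
\end{prop}

\begin{proof}
Since $r\ge3$, the comparability graph on the proper nonempty flats of $M_v$ is connected. This gives the common length, and it settles the case $k=1$. We use induction on $k$.

Let $Y$ be a cell of dimension $k\ge 2$. Let $t\le\ell$ be maximal such that the chart at the corner extends to a local isomorphism $\iota$ on $\{x\in\R^k_{\ge0}:\sum x_i<t\}$. If $t=\infty$, we conclude by (O3). Otherwise, the induction hypothesis describes $\iota$ on the coordinate facets, and Lemma~\ref{lem:dome} extends $\iota$ to $S_t$.

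Suppose that $t<\ell$. By induction, each point of the relative boundary of the top facet lies on the same stratum as the nearby points of its coordinate face. As $X$ is locally a product along strata, $Y$ agrees with the orthant near such a point. So the top facet is not mapped into $\partial Y$, and by (O1) its relative interior maps to the interior of $Y$. Then $\iota$ extends beyond $t$, a contradiction.

Thus $t=\ell<\infty$. The vertex $(\ell,0,\dots,0)$ of $S_\ell$ maps to a corner of $Y$, where $Y$ is a simplicial cone by Lemma~\ref{lem:thick}. The $k$ edges of $S_\ell$ at this vertex are sides of triangular faces at $v$, so they map to the $k$ rays of that cone. Hence the top facet maps to $\partial Y$ near this vertex, and so everywhere by (O1). We conclude by (O2) and (O3).
\end{proof}

\section{Uniformisation}

\begin{thm}[Uniformisation]\label{thm:main}
Let $X$ be a connected compact tropical manifold of dimension $d\ge2$ with at least one vertex. Suppose that every vertex has a chart to the Bergman fan of a thick matroid. Then either $X_0$ is isomorphic to the Bergman fan of a thick matroid, or $X$ is a building quotient.
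\end{thm}

The two cases exclude each other, since a Bergman fan is not compact. Throughout this section, all the matroids $M_v$ are thick.

\subsection{Coherent and incoherent edges}
An end of an edge at $v$ corresponds to a flat $F$ of $M=M_v$. The transversal fan of the edge is $\Sigma_{M|F}\times\Sigma_{M/F}$. Its rays correspond to the elements of two posets: the \textbf{lower block} $\{G:\emptyset\subsetneq G\subsetneq F\}$ and the \textbf{upper block} $\{G:F\subsetneq G\subsetneq E\}$. Since $d\ge2$, at least one block is nonempty. Parallel transport along a bounded edge gives a bijection between the rays seen from its two ends.

The next lemma says that the integer structure of the transversal fan determines the blocks and their order. Related results on automorphisms of Bergman fans are in \cite{SW}.

\begin{lemma}\label{lem:blocks}
This bijection maps blocks to blocks by isomorphisms of posets.
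\end{lemma}

\begin{proof}
The bijection is induced by an integer linear isomorphism of fans. This isomorphism preserves cones, since by Lemma~\ref{lem:thick} they are the coarse cones.

Take a maximal cone and remove its ray $G$. In the block of $G$, this leaves a gap $G'\subsetneq G''$ of rank two, filled by $m\ge3$ flats $G_1,\dots,G_m$. The primitive generators of the rays satisfy
\[
e_{G_1}+\dots+e_{G_m}=(m-1)e_{G'}+e_{G''},
\]
where $e_{G'}$ or $e_{G''}$ is zero if the flat is an endpoint of the interval containing the block. A ray of the wall has coefficient at least $2$ in this relation exactly when it is covered by $G$ in the same block. The covering relations are therefore determined by the fan.

Each ray is joined by covering relations to a minimal element of its block. Two distinct minimal elements of one block do not span a cone, whereas two rays from different blocks always do. So the partition into blocks is also determined by the fan.
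\end{proof}

\begin{defi}
A bounded edge is \textbf{coherent} if transport exchanges the lower and upper blocks. It is \textbf{incoherent} if transport preserves each of them.
\end{defi}

A corner of a face corresponds to a pair of flats $F\subsetneq G$. We call the side given by $F$ the \emph{lower} side at this corner, and the side given by $G$ the \emph{upper} side. A bounded side is \textbf{high} if it is the upper side at both of its corners, \textbf{low} if it is the lower side at both, and \textbf{mixed} otherwise.

All sides over a coherent edge are mixed. Over an incoherent edge, the lower block gives high sides and the upper block gives low sides. Two adjacent sides are never both high. A polygon has as many high sides as low sides, since each corner has one upper and one lower side.

Put $h(s)=1$ if $s$ is high, and $h(s)=0$ otherwise.

\begin{lemma}\label{lem:edgesum}
Sum over the sides $s$ lying over a bounded edge, one end of which corresponds to the flat $F$. If the edge is coherent, then
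\[
\sum_s w(s)\big(\tau(s)-1\big)=0.
\]
If it is incoherent, then
\[
\sum_s w(s)\big(\tau(s)-1+h(s)\big)=D_F^+-2A_F^++2A_F^->0.
\]
\end{lemma}

\begin{proof}
The number $D_F^\pm$ is the total weight of a block. The number $A_F^\pm$ is the weight of the elements of that block lying above one minimal element, itself included. By Lemma~\ref{lem:blocks}, these numbers are carried along with the blocks. Let $F'$ be the flat at the other end.

If the edge is coherent, then \eqref{eq:cF} gives $c_F+c_{F'}=D_F^++D_F^-$, which is the total weight of the sides. If it is incoherent, then $c_{F'}=c_F$ and the high sides have total weight $D_F^-$. Both formulas now follow from \eqref{eq:edge}.

Suppose that the upper block is nonempty, and let $n$ be the number of points of $M/F$. By Lemma~\ref{lem:thick}, each proper flat of $M/F$ contains fewer than $n/2$ points. Summing over the points gives $nA_F^+<\frac n2D_F^+$, so $D_F^+-2A_F^+>0$. If the upper block is empty, then $D_F^+=A_F^+=0$. In that case the lower block is nonempty, so $A_F^->0$.
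\end{proof}

\begin{lemma}\label{lem:triangle}
If $d\ge3$, then a triangular face has no high side.
\end{lemma}

\begin{proof}
A triangle with a high side has one high, one low and one mixed side. Since $d\ge3$, the transversal fan of the triangle has a ray. As the triangle is simply connected, we can transport this ray consistently over it.

At a corner $F\subsetneq G$, the ray corresponds to a flat $H$. Assign to it the position $1$, $2$ or $3$ according to whether $H$ lies below $F$, between $F$ and $G$, or above $G$. By Lemma~\ref{lem:blocks}, the position does not change along a high or a low side.

Now follow the mixed side, starting from the corner at which it is the lower side $F$. The interval above $F$ becomes the lower block, with its order preserved, and the interval below $F$ becomes the upper block. So the positions $1,2,3$ become $3,1,2$. Going once around the triangle thus changes the position, which is a contradiction.
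\end{proof}

\subsection{Counting sides}

\begin{prop}\label{prop:count}
Every bounded edge is coherent, and every face with a bounded side is a triangle.
\end{prop}

\begin{proof}
$\bullet$ \emph{Case $d\ge3$.} For a face $\sigma$, put
\[
\eta(\sigma)=\sum_{s}\big(\tau(s)-1+h(s)\big),
\]
where $s$ runs over the bounded sides of $\sigma$. We claim that $\eta(\sigma)\le0$. If no shear is positive, then every term is at most zero. Otherwise, $\sigma$ is a polygon by Proposition~\ref{prop:polygon}, say with $n$ sides. For $n\ge4$, Equation \eqref{eq:twelve} gives $\eta(\sigma)\le12-4n+n/2<0$. For $n=3$, Lemma~\ref{lem:triangle} gives $\eta(\sigma)=0$.

Regroup the finite sum $\sum_\sigma w(\sigma)\eta(\sigma)$ by edges. By Lemma~\ref{lem:edgesum}, coherent edges contribute zero and incoherent edges contribute positively. So there are no incoherent edges, and $\eta(\sigma)=0$ for every $\sigma$. In particular, no side is high. A face with a bounded side and no positive shear would then have $\eta(\sigma)<0$. Hence every face with a bounded side is a triangle.

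$\bullet$ \emph{Case $d=2$.} Here $w=1$, and we replace Lemma~\ref{lem:triangle} by Fisher's inequality. An incoherent edge joins either two points or two lines, and we call it low or high accordingly. If $m\ge3$ sides lie over a bounded edge, Lemma~\ref{lem:edgesum} gives
\begin{equation}\label{eq:surface}
\sum_s\tau(s)=
\begin{cases}
m&\text{for a coherent edge},\\
2m-2&\text{for a low edge},\\
2&\text{for a high edge}.
\end{cases}
\end{equation}
Put $l(s)=1$ for low sides and $l(s)=0$ otherwise. Let $n_v$ and $b_v$ be the numbers of points and of lines of $M_v$ that correspond to bounded edges. Summing over all bounded sides, we obtain
\begin{equation}\label{eq:surface2}
\sum_s\big(\tau(s)-1-l(s)+h(s)\big)=2\,\#\{\text{high edges}\}-2\,\#\{\text{low edges}\}=\sum_v(b_v-n_v).
\end{equation}

Call a corner of a face \emph{free} if its lower side is bounded and its upper side is not. Let $f_v$ be the number of free corners over $v$. The rows of the point--line incidence matrix of $M_v$ are linearly independent, since their Gram matrix is the all-ones matrix plus a positive diagonal matrix. So $n_v$ is at most the number of lines that contain one of these $n_v$ points. This gives $n_v\le b_v+f_v$.

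Let $f(s)$ be the number of free corners of which $s$ is the lower side, and put
\[
\eta'(\sigma)=\sum_s\big(\tau(s)-1-l(s)+h(s)+f(s)\big),
\]
summed over the bounded sides of $\sigma$. By \eqref{eq:surface2}, we have $\sum_\sigma\eta'(\sigma)\ge0$.

If $\sigma$ has a positive shear, then it is a polygon with some number $n$ of sides, and $\eta'(\sigma)=12-4n\le0$. For any other face, note that $f(s)\le1+l(s)-h(s)$. So each term of $\eta'(\sigma)$ is at most $\tau(s)\le0$. Equality must therefore hold throughout. Every bounded side is thus either a side of a triangle, with shear $1$, or has shear $0$.

By \eqref{eq:surface} there are no low edges, since $2m-2>m$. Hence no triangle has a high side, and \eqref{eq:surface} then rules out high edges as well. Finally, \eqref{eq:surface} shows that all sides over a coherent edge belong to triangles.
\end{proof}

\subsection{Proof of the theorem}
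We use two classical results. The first is due to Greene \cite{Greene}: a finite geometric lattice of rank at least three has at least as many hyperplanes as points, with equality if and only if it is modular.

The second is a case of Tits' local criterion \cite{Tits81}; see also \cite[Chapter 4]{Ronan}. Consider a simply connected complex of $d$-simplices, $d\ge2$, in which the vertices of each $d$-simplex carry distinct types in $\Z/(d+1)$. Suppose that the link of every vertex of type $i$ is the flag complex of a $d$-dimensional projective geometry, in which the flats of rank $k$ have type $i+k$. Then the complex is a building of type $\tilde A_d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be a vertex. If some edge at $v$ is bounded, then the faces along it are triangles by Proposition~\ref{prop:count}, so the adjacent edges at $v$ are also bounded. Since the link of $v$ is connected, either all edges at $v$ are unbounded or all faces at $v$ are triangles. Proposition~\ref{prop:simplex} applies in both cases.

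Let $\ell$ be the common length of the edges at $v$. As $X$ is locally a product along strata, the chart at $v$ extends to a local isomorphism
\begin{equation}\label{eq:exp}
\Big\{\sum_i x_ie_{F_i}\in\Sigma_{M_v}: x_i\ge 0,\ \sum_i x_i<\ell\Big\}\longrightarrow X_0,
\end{equation}
where the $F_i$ run over chains of flats.

Suppose that $\ell=\infty$. Each cell at $v$ is an orthant and has a single corner, so \eqref{eq:exp} is injective. Its image is open. The image is also closed, being a finite union of closures of strata. Thus $X_0\cong\Sigma_{M_v}$.

Suppose that $\ell<\infty$. Consider the vertices joined to $v$ by paths of edges. All cells at these vertices are simplices of size $\ell$, and their union is compact and open. So it is all of $X$, and $\partial X=\emptyset$.

Every edge is coherent, so a flat of rank $k$ at one end is paired with a flat of rank $r-k$ at the other. In particular, the total number of points of the matroids $M_v$ equals their total number of hyperplanes. By Greene's theorem, every $M_v$ is modular. Being thick, it is a projective geometry.

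Label each oriented edge by the rank of the flat at its initial end, modulo $r$. Reversing the edge negates the label. For a triangle with corner $F\subsetneq G$, Lemma~\ref{lem:blocks} shows that the labels along the boundary, starting with the side $F$, are
\[
\rk F,\qquad \rk G-\rk F,\qquad r-\rk G.
\]
Their sum is zero modulo $r$. The labels are therefore the differences of a type function on the vertices of the universal cover $\B$ of $X$. By Tits' criterion, $\B$ is a building of type $\tilde A_d$.

The group $\pi_1(X)$ acts freely and cocompactly on $\B$. It preserves the labels, so it is type-rotating. Finally, the lifts of the maps \eqref{eq:exp} are inverse to the charts of Section~\ref{sec:buildings}, so the tropical structure is the standard one.
\end{proof}

\begin{cor}\label{cor:arith}
Let $X$ be as in Theorem~\ref{thm:main}, with $d\ge3$, and suppose that $X$ is closed or has at least two vertices. Then the universal cover of $X$ is the Bruhat--Tits building of $\mathrm{PGL}_{d+1}(D)$, where $D$ is a finite-dimensional central division algebra over a non-archimedean local field $K$. If $K$ has characteristic zero, then a subgroup of finite index of $\pi_1(X)$ is an arithmetic lattice in $\mathrm{PGL}_{d+1}(D)$.
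\end{cor}

\begin{proof}
Every locally finite thick building of type $\tilde A_d$ with $d\ge3$ has this form \cite{Tits86}. In characteristic zero, $\mathrm{PGL}_{d+1}(D)$ has finite index in the automorphism group of the building. It is a simple algebraic group of $K$-rank $d\ge2$, so its lattices are arithmetic \cite[Chapter IX]{Margulis}.
\end{proof}

\begin{rem}
Apart from excluding a boundary in the second case, compactness was used only for the finiteness of the set of vertices and for (M1)--(M3). These also hold for a connected tropical manifold which is a finite polyhedral complex in $\R^n$, and such a complex is never compact. So if it has dimension at least two and more than one vertex, then some vertex matroid has an ordinary line. This applies in particular to tropical linear spaces.
\end{rem}

\section{Chern numbers and ordinary corners}\label{sec:chern}

In this section $X$ is closed and the matroids $M_v$ are arbitrary.

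\begin{defi}\label{def:ord}
A corner of a face is \textbf{ordinary} if the corresponding coarse cone of $\Sigma_{M_v}$ is ordinary. We let $\ord(X)$ be the sum of the weights $w(\sigma)$ over all ordinary corners of all faces $\sigma$.
\end{defi}

Whether a given corner is ordinary can depend on the chart. Equation \eqref{eq:melchior} below shows that $\ord(X)$ does not.

\begin{thm}[Melchior inequality]\label{thm:melchior}
Let $X$ be a closed tropical manifold of dimension $d\ge2$. Then
\begin{equation}\label{eq:melchior}
\Delta(X)=2\ord(X)+\sum_\sigma w(\sigma)\sum_{s}\big(\tau(s)-1\big),
\end{equation}
where $\sigma$ runs over the faces and $s$ over the bounded sides of $\sigma$. Consequently $\Delta(X)\le2\ord(X)$, with equality if and only if every face with a corner is a triangle.
\end{thm}

We first compute the contribution of one vertex. For a loopless matroid $M$ of rank $r=d+1$ and a proper nonempty flat $F$, put $V_F=\beta(M|F)\beta(M/F)$. These are the weights of $(-1)^{d-1}\csm_1(M)$. By balancing, $A(M)=\sum_{F\ni i}V_F$ does not depend on $i\in E$.

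\begin{lemma}\label{lem:beta}
For every loopless matroid of rank $d+1\ge1$, we have $\sum_FV_F=d\,\beta(M)+2A(M)$.
\end{lemma}

\begin{proof}
Let $\chi$ and $\bar\chi$ denote the characteristic and reduced characteristic polynomials. Recall that $\bar\chi_M(1)=(-1)^d\beta(M)$ and that $\bar\chi_M(t)=\sum_{F\not\ni i}\mu(\emptyset,F)t^{d-\rk F}$. M\"obius inversion gives
\[
\chi_M(st)=\sum_Ft^{r-\rk F}\chi_{M|F}(t)\chi_{M/F}(s),\qquad
\bar\chi_M(st)=\sum_{F\not\ni i}t^{d-\rk F}\chi_{M|F}(t)\bar\chi_{M/F}(s),
\]
where the sums now include the empty flat and, in the first case, $E$. Apply $\partial_s\partial_t$ to the first identity and $\partial_t$ to the second, at $s=t=1$. With $a=(-1)^r\bar\chi_M'(1)$, we obtain
\[
\sum_FV_F=d\,\beta(M)+2a,\qquad\sum_{F\not\ni i}V_F=d\,\beta(M)+a.
\]
Subtracting gives $a=A(M)$.
\end{proof}

\begin{lemma}\label{lem:local}
The contribution of a vertex with matroid $M$ to $\Delta(X)$ is $\sum_F(A_F^--A_F^+)$. Points that are not vertices contribute zero.
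\end{lemma}

\begin{proof}
Fix $i\in E$. Let $\phi$ be the function on $\Sigma_M$ that is linear on fine cones, with $\phi(e_F)=\rk F-r$ if $i\in F$ and $\phi(e_F)=\rk F$ otherwise. On a wall contained in $m$ maximal cones, the divisor of $\phi$ has weight $m-2$. So this divisor is $-\csm_{d-1}(M)$, and the multiplicity of $(-1)^dc_1c_{d-1}$ at the origin is
\[
\sum_FV_F\,\phi(e_F)=\sum_F\rk(F)V_F-rA(M).
\]
The multiplicity of $(-1)^dc_d$ is $\beta(M)$. By Lemma~\ref{lem:beta}, the contribution to $\Delta(X)$ is therefore
\[
\tfrac12\sum_F(r-2\rk F)V_F.
\]
If $M$ is disconnected, then $V_F$ is nonzero only when $M$ has exactly two components and $F$ is one of them. In that case the two terms cancel.

Applying Lemma~\ref{lem:beta} to $M|F$ and to $M/F$ gives
\[
2A_F^-=D_F^--(\rk F-1)V_F,\qquad 2A_F^+=D_F^+-(r-\rk F-1)V_F.
\]
Both $\sum_FD_F^-$ and $\sum_FD_F^+$ equal the total weight of the two-dimensional fine cones. Hence $2\sum_F(A_F^--A_F^+)=\sum_F(r-2\rk F)V_F$, as required.
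\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:melchior}]
By \eqref{eq:cF} and Lemma~\ref{lem:local}, the contribution of a vertex $v$ to $\Delta(X)$ is
\begin{equation}\label{eq:fine}
\sum_Fc_F-\sum_{F\subsetneq G}w(F,G).
\end{equation}
We compare this with the same expression for the coarse structure, which is the sum of the numbers $c$ of \eqref{eq:edge} over the ends of edges at $v$, minus the total weight of the corners over $v$.

By Lemma~\ref{lem:corner}, the two structures differ, on the support of $\csm_2$, only by the subdivision of the ordinary corners. Subdividing an ordinary corner of weight $w$ creates a ray with $c_F=w$ and raises the numbers $c$ of the two outer rays by $w$ each. It also raises the total weight of the two-dimensional cones by $w$. So \eqref{eq:fine} exceeds the coarse expression by twice the total weight of the ordinary corners over $v$.

Now sum over $v$. Since $X$ is closed, every edge with a corner is bounded, and each face has as many corners as bounded sides. Equation \eqref{eq:edge} then gives \eqref{eq:melchior}.

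For a face with a corner, the inner sum in \eqref{eq:melchior} is negative if no shear is positive. Otherwise it equals $12-4n$ by Proposition~\ref{prop:polygon}, where $n\ge 3$ is the number of sides. This proves the inequality and its equality case.
\end{proof}

\begin{cor}
A closed tropical manifold satisfying the hypotheses of Theorem~\ref{thm:main} has
\[
\deg c_1c_{d-1}=\tbinom{d+1}{2}\deg c_d.
\]
Every closed tropical surface satisfies
\[
0\le\deg(3c_2-c_1^2)\le2\ord(X).
\]
If such a surface is connected and has a vertex, then the following are equivalent:
\begin{enumerate}
\item no vertex matroid has an ordinary line;
\item $\deg c_1^2=3\deg c_2$;
\item $X$ is a quotient of a building of type $\tilde A_2$.
\end{enumerate}
\end{cor}

\begin{proof}
Under the hypotheses of Theorem~\ref{thm:main}, there are no ordinary corners and all faces are triangles, so Theorem~\ref{thm:melchior} gives $\Delta(X)=0$.

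For a surface, the contribution of $v$ to $\Delta(X)$ is the number of lines of $M_v$ minus its number of points. This is nonnegative, and it vanishes exactly when $M_v$ is a projective plane \cite{Mannino}. This gives the lower bound and shows that (2) implies (1). Theorem~\ref{thm:main} shows that (1) implies (3), and (3) implies (2) by the first statement.
\end{proof}

We expect the lower bound and its equality case to hold in every dimension. By Theorem~\ref{thm:main}, for the equality case it would be enough to show that $\Delta(X)=0$ rules out ordinary lines.

\begin{conj}\label{conj}
Every connected closed tropical manifold of dimension $d\ge2$ with a vertex satisfies $\Delta(X)\ge0$, with equality only for building quotients.
\end{conj}

\end{document}
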